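\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Pce}{\bar{P}_{c,e}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title{Matching Bounds on the Eavesdropper's Probability of Correct Decoding in MIMO Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alice sends a confidential message over a MIMO wiretap channel with a lattice coset code. Belfiore and Oggier bounded the probability that the eavesdropper Eve decodes it by a determinant sum over the coarse lattice. We give a strictly smaller upper bound together with matching lower bounds. For every pair of nested lattices and every fading law, an averaged ratio of theta series determines Eve's optimal probability to within a factor $4$ in SNR, in all dimensions, and neither end of this range can be improved. For Rayleigh fading, a ratio of two determinant sums determines it up to a factor which is independent of the lattices and of the SNR. The upper bounds and the theta series lower bounds extend to codes of finite power, where Eve may have any number of antennas. We also find the exact low SNR exponent, treat block and fast fading, and work out the Alamouti code.
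\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyner}, Alice wants Bob to recover a message which an eavesdropper Eve should not learn. The secrecy capacity of the multiple antenna (MIMO) version was found in \cite{KW,OH}. To assess one given code of finite length, it is natural to ask how often Eve guesses the message. This question was studied in \cite{OSB} for Gaussian channels and lattice coset codes, in which the messages are the $M$ cosets of a lattice $\Lambda_e$ in a finer lattice $\Lambda_b$.

Belfiore and Oggier \cite{BO} treated a Rayleigh fading channel with $n_t$ transmit antennas, coherence time $T$, and $n_e\ge n_t$ antennas and SNR $\gamma$ at Eve. For lattices of full rank in $\CC^{n_t\times T}$, they bounded Eve's average probability of correct decoding by
\begin{equation}\label{eq:BO}
P_{\rm BO}=C_{\rm MIMO}\,\gamma^{n_tT}\sum_{X\in\Lambda_e}\det(I+\gamma XX^*)^{-n_e-T},
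\quad
C_{\rm MIMO}=\frac{\vol(\Lambda_b)\Gamma_{n_t}(n_e+T)}{\pi^{n_tT}\Gamma_{n_t}(n_e)},
\end{equation}
where $\Gamma_{n_t}$ is the complex multivariate gamma function. This bound was later expressed through the average of the flatness factor of \cite{LLBS}, extended to other fading laws, and related to information leakage \cite{MB,Damir}. The flatness factor has also led to sequences of semantically secure codes \cite{LVL,CLB,SLL}; see \cite{FHN} for a recent survey. These results are sufficient conditions for secrecy. They do not say how far (\ref{eq:BO}), which tends to infinity with $\gamma$, is from the truth, and we know of no matching lower bound.

We determine the order of magnitude of this probability for every code and every SNR. Let $\Pce(\gamma)$ be the average success probability of Eve's \emph{best} coset decoder, let $H$ be her normalized channel matrix, and put
\[
\Psi(\gamma)=\EE_H\left[\frac{\sum_{X\in\Lambda_e}e^{-\gamma\|HX\|^2}}{\sum_{X\in\Lambda_b}e^{-\gamma\|HX\|^2}}\right],
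\qquad
\Phi(\gamma)=\frac{\sum_{X\in\Lambda_e}\det(I+\gamma XX^*)^{-n_e-T}}{\sum_{X\in\Lambda_b}\det(I+\gamma XX^*)^{-n_e-T}}.
\]
We prove that, for any law of a matrix $H$ of rank $n_t$,
\begin{equation}\label{eq:intro1}
\Psi(\gamma/4)\le\Pce(\gamma)\le\Psi(\gamma).
\end{equation}
The constants $1/4$ and $1$ are both optimal, already for Rayleigh fading. For Rayleigh fading we prove moreover that
\begin{equation}\label{eq:intro2}
2^{-n_t(n_e+4T)}\,\Phi(\gamma)\le\Pce(\gamma)\le\Psi(\gamma)\le\Phi(\gamma)<\min\{1,P_{\rm BO}\}.
\end{equation}
The bounds (\ref{eq:intro2}) also hold for the closest point decoder used in \cite{BO}. We give versions for codes of finite power, which cover the case $n_e<n_t$ left out of \cite{BO}. Finally, as $\gamma\to0$,
\[
\Pce(\gamma)-\frac1M=\exp\left(-\frac{2\pi\nu+o(1)}{\sqrt\gamma}\right),
\]
where $\nu$ is the least nuclear norm of a matrix which is in the dual of $\Lambda_e$ but not in the dual of $\Lambda_b$.

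The closest antecedent of (\ref{eq:intro1}) is due to Chung, Dadush, Liu and Peikert \cite{CDLP}. They compared the Gaussian measure of the Voronoi cell of a single lattice with its theta series at two variances in ratio $4$, which corresponds to the degenerate case $\Lambda_e=\{0\}$. Applying such estimates to $\Lambda_e$ and $\Lambda_b$ separately does not give (\ref{eq:intro1}). Optimal coset decoding in the limit of weak noise was analyzed in \cite{MR}. The upper bound in (\ref{eq:intro1}) follows from an inequality of Regev and Stephens-Davidowitz \cite{RS}. The main new ingredients are Lemma~\ref{lem:bhat}, which gives the lower bound for nested lattices, and Lemma~\ref{lem:wishart}, which lets us average a ratio of theta series over the fading.

Section~\ref{sec:gauss} deals with a fixed Gaussian channel. Section~\ref{sec:mimo} contains the main theorem and the proof that it is sharp. Block and fast fading are the subject of Section~\ref{sec:bf}, and the Alamouti code that of Section~\ref{sec:alamouti}. Two asymptotic computations are deferred to the Appendix.

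\section{Gaussian channels}\label{sec:gauss}

Let $\Ec$ be a real Euclidean space of dimension $n$, and let $\Lambda_e\subset\Lambda_b$ be lattices which both span $\Ec$. Put $G=\Lambda_b/\Lambda_e$ and $M=|G|\ge2$. For a positive definite operator $A$ on $\Ec$, write $A[x]=\langle Ax,x\rangle$, and let
\[
g_A(x)=\pi^{-n/2}\sqrt{\det A}\;e^{-A[x]}
\]
be the Gaussian density with covariance $A^{-1}/2$. For a lattice $\Lambda$ spanning $\Ec$, set
\[
\rho_\Lambda(A,y)=\sum_{x\in\Lambda}e^{-A[x+y]},\qquad
\Theta_\Lambda(A)=\rho_\Lambda(A,0),\qquad
f_\Lambda(A,y)=g_A(0)\rho_\Lambda(A,y).
\]
We omit $A$ when it is understood, and abbreviate the subscripts $\Lambda_e,\Lambda_b$ to $e,b$. With $\Lambda^\vee$ the dual lattice, Poisson summation reads
\begin{equation}\label{eq:poisson}
\vol(\Lambda)f_\Lambda(A,y)=\sum_{w\in\Lambda^\vee}e^{-\pi^2A^{-1}[w]}e^{2\pi i\langle w,y\rangle}.
\end{equation}
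The flatness factor is $\epsilon_\Lambda(A)=\sum_{w\in\Lambda^\vee\setminus\{0\}}e^{-\pi^2A^{-1}[w]}$. From (\ref{eq:poisson}) we get
\begin{equation}\label{eq:facts}
f_\Lambda(y)\le f_\Lambda(0),\qquad|\vol(\Lambda)f_\Lambda(y)-1|\le\epsilon_\Lambda(A),\qquad\Theta_\Lambda(2A)\ge2^{-n/2}\Theta_\Lambda(A).
\end{equation}

Suppose that the message $m$ is uniform on $G$ and that Eve observes
\[
y=m+v\pmod{\Lambda_e},
\]
where $v$ is independent of $m$ and has density $g_A$. Let $p(A)$ be her optimal probability of guessing $m$. The posterior law of the message is $\lambda_y(m)=\rho_e(y-m)/\rho_b(y)$, and $p(A)=\EE\max_m\lambda_y(m)$. We will compare $p(A)$ with
\[
R(A)=\frac{\Theta_e(A)}{\Theta_b(A)}=\frac1M\cdot\frac{1+\epsilon_e(A)}{1+\epsilon_b(A)}.
\]

The first inequality of the next lemma, and the identity used to prove it, come from \cite{RS}. We include the short argument. The order $\preceq$ on self-adjoint operators is the positive semidefinite order.

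\begin{lem}\label{lem:rs}
For all $y\in\Ec$ we have $\rho_e(A,y)/\rho_b(A,y)\le R(A)$. Moreover $R(A)\le R(A')$ if $A\preceq A'$, and $R(2A)\le2^{n/2}R(A)$.
\end{lem}
\begin{IEEEproof}
Let $h(u)$ be the vector with coordinates $\sum_{x\in C}e^{-A[x+u]/2}$, indexed by $C\in\Lambda_e/2\Lambda_e$. The map $(x,x')\mapsto(x+x',x-x')$ is a bijection from $\Lambda_e^2$ onto the pairs in $\Lambda_e^2$ which are congruent modulo $2\Lambda_e$. By the parallelogram law,
\[
\rho_e(y)\rho_e(z)=h(y+z)\cdot h(y-z).
\]
In particular $\|h(u)\|^2=\rho_e(u)\Theta_e$, so that
\[
2\rho_e(y)\rho_e(z)\le\Theta_e\big(\rho_e(y+z)+\rho_e(y-z)\big).
\]
Summing over $z\in G$ gives $\rho_e(y)\Theta_b\le\Theta_e\rho_b(y)$, which is the first claim.

Let $\EE_\Lambda$ denote the average over $x\in\Lambda$ with weights $e^{-A[x]}/\Theta_\Lambda$. Since $\Lambda=-\Lambda$,
\begin{equation}\label{eq:cosh}
\rho_\Lambda(y)/\Theta_\Lambda=e^{-A[y]}\,\EE_\Lambda\cosh(2\langle Ay,x\rangle).
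\end{equation}
Expanding the first claim to second order at $y=0$ thus gives $\EE_e\langle u,x\rangle^2\le\EE_b\langle u,x\rangle^2$ for all $u$. The derivative of $\log R$ at $A$ in a direction $B\succeq0$ is $\EE_bB[x]-\EE_eB[x]$, which is therefore nonnegative. The last claim follows from $\Theta_e(2A)\le\Theta_e(A)$ and (\ref{eq:facts}).
\end{IEEEproof}

To bound $p(A)$ from below, we estimate the Bhattacharyya coefficient between the output laws of two messages.

\begin{lem}\label{lem:bhat}
For every lattice $\Lambda$ spanning $\Ec$ and every $\delta\in\Ec$,
\[
\int_{\Ec/\Lambda}\sqrt{f_\Lambda(A,y)f_\Lambda(A,y+\delta)}\,dy\le\frac{\rho_\Lambda(A/4,\delta)}{\Theta_\Lambda(A/4)}.
\]
\end{lem}
\begin{IEEEproof}
Write $f=f_\Lambda(A,\cdot)$ and $\psi(y)=\sum_{x\in\Lambda}\sqrt{g_A(y+x)}$. The identity
$\sqrt{g_A(u)g_A(u+d)}=e^{-A[d]/4}g_A(u+d/2)$ gives
\begin{equation}\label{eq:square}
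\psi(y)\psi(y+\delta)=\sum_{d\in\Lambda+\delta}e^{-A[d]/4}f(y+d/2).
\end{equation}
The case $\delta=0$ expresses both $\psi(y)^2$ and $\psi(y+\delta)^2$ as sums over $\Lambda$ with the same weights. The Cauchy--Schwarz inequality then yields
\[
\psi(y)\psi(y+\delta)\ge\sum_{d\in\Lambda}e^{-A[d]/4}\sqrt{f(y+d/2)f(y+\delta+d/2)}.
\]
Integrate over $\Ec/\Lambda$, on which $f$ has integral $1$. By (\ref{eq:square}) the left side gives $\rho_\Lambda(A/4,\delta)$. By translation invariance the right side gives $\Theta_\Lambda(A/4)$ times the integral in the statement.
\end{IEEEproof}

\begin{prop}\label{prop:gauss}
For all $\Lambda_e\subset\Lambda_b$ and all $A$,
\begin{equation}\label{eq:gauss}
\boxed{\max\{R(A/4),\,2^{-n/2}R(A)\}\le p(A)\le R(A).}
\end{equation}
The closest point decoder already succeeds with probability at least $2^{-n/2}R(A)$. The conditional entropy of the message satisfies
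\begin{equation}\label{eq:equiv}
-\log R(A)\le\mathsf{H}(m|y)\le-\log R(A/4).
\end{equation}
\end{prop}
\begin{IEEEproof}
Since $\rho_b(y-m)=\rho_b(y)$, Lemma~\ref{lem:rs} gives $\lambda_y(m)\le R(A)$ for all $y$ and $m$. Hence $p(A)\le R(A)$.

The observation $y$ has density $f_b/M$ on $\Ec/\Lambda_e$. By Lemma~\ref{lem:bhat},
\[
\EE\Big(\sum_m\sqrt{\lambda_y(m)}\Big)^2=\sum_{\delta\in G}\int_{\Ec/\Lambda_e}\sqrt{f_e(y)f_e(y+\delta)}\,dy
\le\frac{\Theta_b(A/4)}{\Theta_e(A/4)}.
\]
The entropy of a probability vector $\lambda$ lies between $-\log\max_m\lambda(m)$ and $2\log\sum_m\sqrt{\lambda(m)}$. Averaging over $y$ and using Jensen's inequality on both sides, we obtain
\[
-\log p(A)\le\mathsf{H}(m|y)\le-\log R(A/4).
\]
This proves $p(A)\ge R(A/4)$ and (\ref{eq:equiv}).

Let $\Vc$ be the Voronoi cell of $\Lambda_b$ for the form $A$. The closest point decoder succeeds with probability $\int_\Vc f_e$, which is at least $\Theta_e\int_\Vc g_A$ by (\ref{eq:cosh}). For $y\in\Vc$,
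\[
\sum_{x\in\Lambda_b}g_A(y+x)^2\le g_A(y)f_b(y)\le g_A(y)g_A(0)\Theta_b.
\]
The integral of the left side over $\Vc$ is $\int_\Ec g_A^2=2^{-n/2}g_A(0)$. Thus $\int_\Vc g_A\ge2^{-n/2}/\Theta_b$, and the remaining bound follows.
\end{IEEEproof}

\section{The MIMO case}\label{sec:mimo}

After normalization, Eve receives
\[
Z=\sqrt\gamma\,HX+N.
\]
Here $X\in\CC^{n_t\times T}$ is the codeword, $H\in\CC^{n_e\times n_t}$ is known to Eve, $N$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, and $H$, $N$ are independent of each other and of Alice's variables. Rayleigh fading means that $H$ also has i.i.d.\ $\mathcal{CN}(0,1)$ entries; $\gamma$ is then the parameter $\gamma_e$ of \cite{BO}. We use the inner product ${\rm Re}\,\Tr(XY^*)$ and the Frobenius norm $\|\cdot\|$. The lattices $\Lambda_e\subset\Lambda_b$ span a real subspace $\Ec$ of dimension $n\le2n_tT$, and have \emph{full rank} if $n=2n_tT$.

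For a parameter $c\ge0$ and an $n_t\times n_t$ matrix $W\succeq0$, define $A_W$ on $\Ec$ by
\[
A_W[X]=c\|X\|^2+\gamma\Tr(WXX^*).
\]
Given $H$, let $L$ be the map $X\mapsto\sqrt\gamma HX$ on $\Ec$ and $L^\dagger$ its adjoint. Put $A=A_{H^*H}=cI+L^\dagger L$ and $\mu=A^{-1}L^\dagger Z$. We consider two settings, with a uniform message in both.

\emph{Infinite constellation ($c=0$).} This is the setting of \cite{BO}. We assume that $H$ has rank $n_t$ almost surely, so $n_e\ge n_t$. The statistic $\mu$ is sufficient, and $\mu-X$ has density $g_A$. A coset decoder is any rule based on $H$ and on $\mu$ modulo $\Lambda_e$, and $\Pce$ is the success probability of the best one. Thus $\Pce=\EE\,p(A_{H^*H})$. We set $\eta=0$.

\emph{Finite power ($c=1/P>0$).} Now $n_e$ and the law of $H$ are arbitrary. Alice uses the discrete Gaussian shaping of \cite{LLBS} with a public dither, as in \cite{CDL}. The dither $U$ is uniform on $\Ec/\Lambda_e$ and independent of $m$, and she draws $X\in\Lambda_e+m+U$ with probability proportional to $e^{-\|X\|^2/P}$. Here $\Pce$ is the success probability of the best rule based on $(H,Z,U)$. We set $\eta=\epsilon_e(cI)$ and assume $\eta<1$. This number does not depend on Eve's channel and is exponentially small in $P$.

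In the second setting, the density of $X$ given $m$ is $g_{cI}(x)/(\vol(\Lambda_e)f_e(cI,x))$, which lies between $g_{cI}/(1+\eta)$ and $g_{cI}/(1-\eta)$. In particular the power per complex dimension is at most $P/(1-\eta)$. Suppose for a moment that this density were exactly $g_{cI}$, with $U=X-m$ modulo $\Lambda_e$ as before. Given $H$, the error $v=\mu-X$ would have density $g_A$ and be independent of $(m,Z)$. Knowing $(Z,U)$ is the same as knowing $Z$ and $\mu-U=m+v$ modulo $\Lambda_e$, and $Z$ would be independent of $(m,v)$. The optimal success probability would therefore be $p(A)$. Hence, in both settings,
\begin{equation}\label{eq:reduction}
\frac{\EE\,p(A_{H^*H})}{1+\eta}\le\Pce\le\frac{\EE\,p(A_{H^*H})}{1-\eta}.
\end{equation}

Our bounds involve the quantities
\[
\Psi(\gamma,c)=\EE\,R(A_{H^*H}),\qquad
S_\Lambda(s)=\sum_{X\in\Lambda}\frac{e^{-c\|X\|^2}}{\det(I+\gamma XX^*)^{s}},\qquad
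\Phi_s(\gamma,c)=\frac{S_e(s)}{S_b(s)}.
\]
The functions of the Introduction are $\Psi(\gamma)=\Psi(\gamma,0)$ and $\Phi(\gamma)=\Phi_{n_e+T}(\gamma,0)$.

For an integer $s\ge0$, let $W_s=H^*H$ where $H$ is an $s\times n_t$ Rayleigh matrix. We use the following standard facts \cite{Goodman}. For $B\succeq0$ we have $\EE e^{-\Tr(BW_s)}=\det(I+B)^{-s}$. For $s\ge n_t$, the density of $W_s$ is proportional to $(\det W)^{s-n_t}e^{-\Tr W}$, and for integers $k\ge0$,
\begin{equation}\label{eq:detmoment}
\EE(\det W_s)^k=\frac{\Gamma_{n_t}(s+k)}{\Gamma_{n_t}(s)}=\prod_{j=0}^{n_t-1}\frac{\Gamma(s-j+k)}{\Gamma(s-j)}\ge(k!)^{n_t}.
\end{equation}

In particular $S_\Lambda(s)=\EE\,\Theta_\Lambda(A_{W_s})$. Let $\widetilde W_s$ have density $\Theta_b(A_W)/S_b(s)$ with respect to the law of $W_s$. Then
\begin{equation}\label{eq:tilt}
\Phi_s=\EE\,R(A_{\widetilde W_s}).
\end{equation}
To compare $\Phi_s$ with $\Psi$, it is thus enough to compare $\widetilde W_s$ with Wishart matrices. Put
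\[
r=\min\{T,n_t-1\}.
\]

\begin{lem}\label{lem:wishart}
Let $c>0$ and let $F$ be a bounded measurable function on positive semidefinite matrices, nondecreasing for $\preceq$. For every integer $s\ge0$,
\[
\EE F(W_s)\le\EE F(\widetilde W_{s+T})\qquad\text{and}\qquad\EE F(\widetilde W_s)\le\EE F(W_{s+r}).
\]
\end{lem}
\begin{IEEEproof}
For the first inequality, we show that $\widetilde W_{s+T}$ is distributed as $W_s$ plus an independent positive semidefinite matrix. This is modeled on the similar decomposition of generalized inverse Gaussian laws (see \cite{LW}). The function
\begin{equation}\label{eq:chi}
\chi(Y)=\sum_{X\in\Lambda_b}e^{-c\|X\|^2+2i\langle X,Y\rangle},\qquad Y\in\CC^{n_t\times T},
\end{equation}
is bounded, and it is positive by (\ref{eq:poisson}) applied to $\Lambda_b^\vee$. Let $B\succeq0$ and $D=I+B$, and let $V$ be a $T\times T$ Wishart matrix with $s+T$ degrees of freedom. Sylvester's determinant identity and the Fourier transform of a Gaussian give
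\begin{align*}
\det(D+\gamma XX^*)^{-s-T}
&=(\det D)^{-s-T}\det(I_T+\gamma X^*D^{-1}X)^{-s-T}\\
&=(\det D)^{-s-T}\,\EE_Ve^{-\gamma\Tr(VX^*D^{-1}X)}\\
&=\frac{(\det D)^{-s}}{\pi^{n_tT}}\,\EE_V\int_{\CC^{n_t\times T}}e^{-\Tr(DYY^*)+2i\sqrt\gamma\langle X,YV^{1/2}\rangle}dY.
\end{align*}
Multiply by $e^{-c\|X\|^2}/S_b(s+T)$ and sum over $X\in\Lambda_b$. Everything converges absolutely since $c>0$, and we find
\[
\EE e^{-\Tr(B\widetilde W_{s+T})}=\det(I+B)^{-s}\int e^{-\Tr(BYY^*)}\omega(Y)\,dY,
\qquad
\omega(Y)=\frac{e^{-\|Y\|^2}\EE_V\chi(\sqrt\gamma\,YV^{1/2})}{\pi^{n_tT}S_b(s+T)}.
\]
The function $\omega$ is positive, and the case $B=0$ shows that it is a probability density. By uniqueness of Laplace transforms, $\widetilde W_{s+T}$ has the law of $W_s+YY^*$, where $Y$ is independent of $W_s$ and has density $\omega$. The first inequality follows.

For the second, note that $\widetilde W_s$ is a mixture, over $X\in\Lambda_b$, of the matrices $H_X^*H_X$, where $H_X\in\CC^{s\times n_t}$ has density proportional to $\exp(-\Tr(H_X(I+\gamma XX^*)H_X^*))$. Fix $X$ and write
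\[
I+\gamma XX^*=a(I+KK^*),\qquad a\ge1,\quad K\in\CC^{n_t\times r}.
\]
If $T<n_t$, take $a=1$; otherwise let $a$ be the least eigenvalue of the left side. Let $H_0\in\CC^{(s+r)\times n_t}$ and $N_0\in\CC^{(s+r)\times r}$ be independent Rayleigh matrices, and let $Z_0=H_0K+N_0$. Completing the square in the joint density shows that
\[
H_1=H_0-Z_0K^*(I+KK^*)^{-1}
\]
is independent of $Z_0$ and has density proportional to $\exp(-\Tr(H_1(I+KK^*)H_1^*))$. Choose, as a measurable function of $Z_0$, an $s\times(s+r)$ matrix $\Pi$ with orthonormal rows such that $\Pi Z_0=0$. Then $a^{-1/2}\Pi H_0=a^{-1/2}\Pi H_1$ has the law of $H_X$, while
\[
a^{-1}H_0^*\Pi^*\Pi H_0\preceq H_0^*H_0.
\]
Hence $\EE F(H_X^*H_X)\le\EE F(W_{s+r})$ for every $X$, as required.
\end{IEEEproof}

Before stating the theorem we relate $\Phi$ to (\ref{eq:BO}). Let $c=0$ and $n_e\ge n_t$, and let $\Lambda$ have full rank. Then $\sqrt{\det A_W}=\det(\gamma W)^T$, and (\ref{eq:poisson}) gives
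\[
\vol(\Lambda)(\gamma/\pi)^{n_tT}(\det W)^T\Theta_\Lambda(A_W)=1+\epsilon_\Lambda(A_W).
\]
Averaging over $W=W_{n_e}$, and writing $\bar\epsilon_\Lambda=\EE\,\epsilon_\Lambda(A_{W_{n_e}})$, we get
\begin{equation}\label{eq:avflat}
\frac{\vol(\Lambda)}{\vol(\Lambda_b)}\,C_{\rm MIMO}\,\gamma^{n_tT}S_\Lambda(n_e+T)=1+\bar\epsilon_\Lambda.
\end{equation}
This is finite because $A_W\preceq\gamma\Tr(W)I$ and $\epsilon_\Lambda(\tau I)=O(1+\tau^{n/2})$. Every lattice lies in one of full rank, so $S_\Lambda(n_e+T)$ converges for all ranks. For full rank, (\ref{eq:avflat}) shows that
\begin{equation}\label{eq:compare}
\Phi(\gamma)=\frac1M\cdot\frac{1+\bar\epsilon_e}{1+\bar\epsilon_b}=\frac{P_{\rm BO}}{1+\bar\epsilon_b}<P_{\rm BO}.
\end{equation}

\begin{thm}\label{thm:main}
Consider any pair $\Lambda_e\subset\Lambda_b$, any $\gamma>0$, and either of the two settings.

(a) For every law of $H$,
\[
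\boxed{\frac{\max\{\Psi(\gamma/4,c/4),\ 2^{-n/2}\Psi(\gamma,c)\}}{1+\eta}\le\Pce\le\frac{\Psi(\gamma,c)}{1-\eta}.}
\]

(b) For Rayleigh fading,
\[
\boxed{\Psi(\gamma,c)\le\Phi_{n_e+T}(\gamma,c)=\frac{\sum_{X\in\Lambda_e}e^{-c\|X\|^2}\det(I+\gamma XX^*)^{-n_e-T}}{\sum_{X\in\Lambda_b}e^{-c\|X\|^2}\det(I+\gamma XX^*)^{-n_e-T}}.}
\]

(c) For Rayleigh fading with $n_e\ge n_t$, we have $\Psi(\gamma,c)\ge2^{-n_t(n_e+3T)}\Phi_{n_e+T}(\gamma,c)$.

(d) For Rayleigh fading with $n_e\ge r$, we have $\Psi(\gamma,c)\ge\Phi_{n_e-r}(\gamma,c)$ whenever $S_b(n_e-r)$ converges, and in particular whenever $c>0$.
\end{thm}
\begin{IEEEproof}
Part (a) follows from (\ref{eq:gauss}) and (\ref{eq:reduction}).

For the other parts we may assume $c>0$. The case $c=0$ then follows by letting $c\downarrow0$, with monotone convergence for the sums and bounded convergence for $\Psi$. By Lemma~\ref{lem:rs}, the function $F(W)=R(A_W)$ is nondecreasing. Parts (b) and (d) are now Lemma~\ref{lem:wishart} combined with (\ref{eq:tilt}).

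For (c), put $k=T+r\le2T$. Lemma~\ref{lem:wishart} gives $\Phi_{n_e+T}\le\EE F(W_{n_e+k})$. The density of $W_{n_e+k}$ with respect to the law of $W_{n_e}$ is $(\det W)^k/\EE(\det W_{n_e})^k$. By (\ref{eq:detmoment}) and the inequality $x^k/k!\le2^ke^{x/2}$, applied to each eigenvalue, this is at most $2^{kn_t}e^{\Tr(W)/2}$. Rescaling the Gaussian matrix $H$ by $\sqrt2$ gives
\[
\Phi_{n_e+T}\le2^{kn_t}\EE\big[e^{\Tr(W_{n_e})/2}F(W_{n_e})\big]=2^{n_t(k+n_e)}\EE F(2W_{n_e}).
\]
Finally $A_{2W}\preceq2A_W$, so $F(2W)\le2^{n_tT}F(W)$ by Lemma~\ref{lem:rs}.
\end{IEEEproof}

For $c=0$, Theorem~\ref{thm:main} and (\ref{eq:compare}) prove (\ref{eq:intro1}) and (\ref{eq:intro2}). The lower bound in (\ref{eq:intro2}) uses only the term $2^{-n/2}R(A)$ of Proposition~\ref{prop:gauss}, so it holds for the closest point decoder too.

\begin{remark}
The gain over $\min\{1,P_{\rm BO}\}$ is unbounded, even for $n_t=n_e=1$. For $T=1$ and an integer $q\ge2$, take $\Lambda_e=\ZZ+iq\ZZ$, $\Lambda_b=q^{-1}\ZZ+iq\ZZ$ and $\gamma=\pi$. Then $P_{\rm BO}>1$, while $\Phi=O(1/q)$, since $S_e(2)$ is bounded and $S_b(2)\ge q(1+\pi)^{-2}$. For a second example, fix any $\gamma$, take $\Lambda_b=\ZZ[i]^T$ and $\Lambda_e=2\Lambda_b$, and let $T\to\infty$. Then $P_{\rm BO}\ge T!(\gamma/\pi)^T\to\infty$, while $\Psi\to0$, being the $T$th moment of a fixed random variable with values in $(0,1)$.
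\end{remark}

\begin{remark}
The lower bounds give a guarantee for code design. Let $c=0$. If a pair minimizes $\Psi(\gamma)$ in some family of pairs, then Eve does no better against it at SNR $\gamma$ than against any other member at SNR $4\gamma$. If $\Lambda_b$ is fixed, a sublattice minimizing $\sum_{X\in\Lambda_e}\det(I+\gamma XX^*)^{-n_e-T}$ in some family minimizes $\Pce$ in that family up to the factor $2^{n_t(n_e+4T)}$. Averaging (\ref{eq:equiv}) also locates Eve's equivocation within a factor $4$ in SNR.
\end{remark}

\begin{remark}
The dither can be removed at a small cost. Suppose $c>0$ and $U=0$. By (\ref{eq:facts}), the law of $X$ is at most $\frac{1+\eta}{1-\eta}$ times the law on $\Lambda_b$ with weights proportional to $e^{-c\|X\|^2}$. Under the latter law the posterior probability of $m$ is $\rho_e(A,m-\mu)/\rho_b(A,-\mu)\le R(A)$. Hence $\Pce\le\frac{1+\eta}{1-\eta}\Psi(\gamma,c)$.

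Conversely, let $\theta>0$ and $\eta'=\epsilon_e((c+c/\theta)I)$. Eve may draw $N'$ with density $g_{cI/\theta}$ and form
\[
\mu-cA^{-1}N'=X+A^{-1}\big(L^\dagger N-c(X+N')\big).
\]
Since $g_{cI}(x)g_{cI/\theta}(z-x)=g_{cI/(1+\theta)}(z)\,g_{(c+c/\theta)I}(x-\frac{z}{1+\theta})$, the density of $X+N'$ given $m$ is at least $\frac{1-\eta'}{1+\eta}g_{cI/(1+\theta)}$. Under the density $g_{cI/(1+\theta)}$, the error term above is Gaussian with covariance $\frac12A^{-1}(A+\theta cI)A^{-1}\preceq\frac{1+\theta}2A^{-1}$. Proposition~\ref{prop:gauss} and Lemma~\ref{lem:rs} give $\Pce\ge\frac{1-\eta'}{1+\eta}\Psi(\frac{\gamma}{4+4\theta},\frac{c}{4+4\theta})$.
\end{remark}

We turn to sharpness. The nuclear norm $\|Y\|_1$ is the sum of the singular values of $Y$. The following result is proved in the Appendix.

\begin{prop}\label{prop:low}
Consider Rayleigh fading, $c=0$, and lattices of full rank. Let
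\[
\nu=\min\{\|Y\|_1:\ Y\in\Lambda_e^\vee\setminus\Lambda_b^\vee\}.
\]
Then
\[
\boxed{\lim_{\gamma\to0}\sqrt\gamma\,\log\Big(\Pce(\gamma)-\frac1M\Big)=-2\pi\nu,}
\]
and the same holds with $\Psi(\gamma)$ or $\Phi(\gamma)$ in place of $\Pce(\gamma)$.
\end{prop}

Against a weak eavesdropper, the exact design criterion is therefore to maximize $\nu$, whatever the value of $n_e\ge n_t$.

\begin{prop}\label{prop:sharp}
Fix any pair of lattices of full rank, and consider Rayleigh fading with $c=0$.

(i) If $a<1$ and $n_e\ge n_t$, then $\Pce(\gamma)>\Psi(a\gamma)$ for all small $\gamma$.

(ii) If $a>1/4$, then $\Pce(\gamma)<\Psi(a\gamma)$ for some $n_e$ and $\gamma$.
\end{prop}
\begin{IEEEproof}
Part (i) follows from Proposition~\ref{prop:low}. For (ii), let $d$ be a shortest vector of $\Lambda_b\setminus\Lambda_e$. As $\tau\to\infty$, we have $1-R(a\tau I)=O(e^{-a\tau\|d\|^2})$. On the other hand, any decoder yields a test between the inputs $x$ and $x+d$, which carry different messages. In noise of density $g_{\tau I}$, its two error probabilities sum to at least $2Q(\|d\|\sqrt{\tau/2})$, where $Q$ is the standard normal tail. Averaging over messages,
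\[
1-p(\tau I)\ge Q\big(\|d\|\sqrt{\tau/2}\big)=e^{-(1/4+o(1))\tau\|d\|^2}.
\]
We can thus fix $\tau$ with $p(\tau I)<R(a\tau I)$. Put $\gamma=\tau/n_e$ and let $n_e\to\infty$, so that $\gamma W_{n_e}\to\tau I$ in probability. Both $R$ and $p$ are bounded and continuous, the latter because $|p(A)-p(A')|\le\int|g_A-g_{A'}|$. Hence $\Pce(\gamma)\to p(\tau I)$ and $\Psi(a\gamma)\to R(a\tau I)$.
\end{IEEEproof}

When $n_e<n_t$, Alice can defeat Eve at any SNR by increasing the shaping power. The next result, also proved in the Appendix, gives the rate.

\begin{prop}\label{prop:few}
Consider Rayleigh fading with $1\le n_e<n_t$. Fix $\gamma$ and a pair of lattices of full rank, put $\kappa=(n_t-n_e)/(n_t+n_e)$, and let $P\to\infty$.

(i) If $\det(YY^*)$ is bounded away from $0$ on $\Lambda_e^\vee\setminus\{0\}$, then $\Pce-1/M\le e^{-\Omega(P^\kappa)}$.

(ii) If $\Lambda_e=q\Lambda_b$ for an integer $q\ge2$, then $\Pce-1/M\ge e^{-O(P^\kappa)}$.
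\end{prop}

A dual lattice with nonvanishing determinant is part of the design criterion of \cite{LVL}, where it is obtained from division algebras. Proposition~\ref{prop:few} shows that it gives the best possible exponent $\kappa$ among pairs of the form $q\Lambda\subset\Lambda$.

\section{Block and Fast Fading Channels}\label{sec:bf}

Let $H$ be an $n_t\times n_t$ diagonal matrix with i.i.d.\ $\mathcal{CN}(0,1)$ diagonal entries $h_j$, and let $\mathbf{x}_j$ denote the rows of $X$. Part (a) of Theorem~\ref{thm:main} applies as it stands. The closed form becomes
\[
\Phi^{\rm BF}=\frac{\sum_{X\in\Lambda_e}e^{-c\|X\|^2}\prod_j(1+\gamma\|\mathbf{x}_j\|^2)^{-1-T}}{\sum_{X\in\Lambda_b}e^{-c\|X\|^2}\prod_j(1+\gamma\|\mathbf{x}_j\|^2)^{-1-T}}.
\]
These sums converge for $c=0$ too, by the argument given for (\ref{eq:avflat}).

\begin{prop}\label{prop:bf}
For block fading, $\Psi(\gamma,c)\le\Phi^{\rm BF}\le2^{n_t(2T+1)}\Psi(\gamma,c)$.
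\end{prop}
\begin{IEEEproof}
As before we may assume $c>0$. We use Harris' inequality: two coordinatewise nondecreasing functions of independent real random variables have nonnegative covariance \cite{EPW}. The variables $u_j=|h_j|^2$ are independent and exponential. Regard $R$ and $\Theta_b$ as functions of $u$; the first is nondecreasing and the second is nonincreasing. Put $\beta(u)=\Theta_b(u)\prod_ju_j^T$, so that $\Phi^{\rm BF}=\EE[\beta R]/\EE\beta$. With $\chi>0$ as in (\ref{eq:chi}) and $\mathbf{y}_j$ the rows of $Y$,
\[
\beta(u)=(\pi\gamma)^{-n_tT}\int_{\CC^{n_t\times T}}\chi(Y)\prod_je^{-\|\mathbf{y}_j\|^2/(\gamma u_j)}\,dY.
\]
Thus $\beta$ is nondecreasing, and $\Phi^{\rm BF}\ge\EE R=\Psi$.

Let $\EE'$ denote expectation after reweighting by the density $\prod_ju_j^T/T!$, under which the $u_j$ remain independent. Harris' inequality and the estimates in the proof of Theorem~\ref{thm:main}(c) give
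\[
\Phi^{\rm BF}=\frac{\EE'[\Theta_bR]}{\EE'\Theta_b}\le\EE'R\le2^{n_t(T+1)}\EE R(2u)\le2^{n_t(2T+1)}\Psi.
\]
\end{IEEEproof}

For the infinite constellation we conclude that
\[
\boxed{2^{-n_t(3T+1)}\Phi^{\rm BF}\le\Pce\le\Phi^{\rm BF}.}
\]
Fast fading is the case $T=1$. There, the ratio of the sums of $\prod_j(1+\gamma|x_j|^2)^{-2}$ over $\Lambda_e$ and over $\Lambda_b$ bounds $\Pce$ from above and exceeds it by a factor of at most $16^{n_t}$.

\section{A MIMO example: The Alamouti Code}\label{sec:alamouti}

Take $c=0$, $n_t=T=2$ and $n_e\ge2$, with Rayleigh fading and codewords
\[
X=\begin{bmatrix}x_1&x_2\\-x_2^*&x_1^*\end{bmatrix},\qquad\mathbf{x}=(x_1,x_2)\in\Lambda_b\subset\CC^2,
\]
where $\Lambda_b$ has real rank $4$. Since $XX^*=\|\mathbf{x}\|^2I$, we have $\|HX\|^2=\|H\|^2\|\mathbf{x}\|^2$. This is also the quadratic form of a channel with one transmit antenna, $2n_e$ receive antennas and coherence time $2$. For that channel the lattices have full rank and $r=0$. In terms of the shifted Epstein zeta function $\zeta_\Lambda(s,a)=\sum_{\mathbf{x}\in\Lambda}(a+\|\mathbf{x}\|^2)^{-s}$ used in \cite{BO}, which converges for $s>2$, Theorem~\ref{thm:main} gives
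\[
\boxed{\frac{\zeta_{\Lambda_e}(2n_e,4/\gamma)}{\zeta_{\Lambda_b}(2n_e,4/\gamma)}\le\Pce\le\frac{\zeta_{\Lambda_e}(2n_e+2,1/\gamma)}{\zeta_{\Lambda_b}(2n_e+2,1/\gamma)}}
\]
for all $\gamma>0$.

Now let $\Lambda_b=\frac12\Lambda_e$, as in the simulations of \cite{BO}, and normalize $\vol(\Lambda_e)=1$. A shortest nonzero vector of $\Lambda_e^\vee$ is not in $\Lambda_b^\vee=2\Lambda_e^\vee$. By Proposition~\ref{prop:low},
\[
\Pce-\frac1{16}=e^{-(2\pi\nu+o(1))/\sqrt\gamma}\qquad(\gamma\to0),
\]
where $\nu$ is the minimum distance of $\Lambda_e^\vee$. We have $\nu=1$ for $\Lambda_e=\ZZ^4$ and $\nu=2^{1/4}$ for $\Lambda_e=2^{-1/4}D_4$. The asymptotic SNR gain of $D_4$ over $\ZZ^4$ is thus exactly $\sqrt2$, about $1.5$ dB, for every $n_e\ge2$. Hermite's constant in dimension four is $\sqrt2$ \cite{CS}, so no other choice of $\Lambda_e$ gains more.

\section{Conclusion}

Dividing the determinant sum over $\Lambda_e$ by the same sum over $\Lambda_b$ strictly improves the bound of \cite{BO}, and makes it tight up to a factor depending only on $n_t$, $n_e$ and $T$. We have not optimized that factor, and we do not claim such tightness of the closed form when $n_e<n_t$. The averaged ratio of theta series locates Eve's probability of correct decoding within a factor $4$ in SNR in all dimensions, and both ends of this range are optimal. The same range is valid for her equivocation. We leave open whether it can be narrowed in that case, by replacing $R(A)$ with $R(A/2)$ in (\ref{eq:equiv}).

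\appendix

Both proofs use the following lower bound: for every $Y\in\Lambda_e^\vee\setminus\Lambda_b^\vee$,
\begin{equation}\label{eq:character}
Mp(A)\ge1+e^{-\pi^2A^{-1}[Y]}.
\end{equation}
To see it, let Eve output $m'$ with probability $(1+\cos2\pi\langle Y,y-m'\rangle)/M$. This is well defined since $Y\in\Lambda_e^\vee$, and the probabilities sum to $1$ since $Y\notin\Lambda_b^\vee$. She succeeds with probability $(1+\EE\cos2\pi\langle Y,v\rangle)/M$, which gives (\ref{eq:character}).

\begin{IEEEproof}[Proof of Proposition~\ref{prop:low}]
Write $W=W_{n_e}$ and
\[
J(Y)=\EE\exp\big(-\pi^2\gamma^{-1}\Tr(Y^*W^{-1}Y)\big).
\]
Let $Y_0$ attain the minimum $\nu$. By (\ref{eq:character}), Theorem~\ref{thm:main} and (\ref{eq:compare}),
\[
J(Y_0)\le M\Pce-1\le M\Psi-1\le M\Phi-1\le\bar\epsilon_e-\bar\epsilon_b=\sum_{Y\in\Lambda_e^\vee\setminus\Lambda_b^\vee}J(Y).
\]
For $0<\theta<1$, the arithmetic--geometric mean inequality and $\|Y\|_1\le\|W^{1/2}\|\,\|W^{-1/2}Y\|$ give
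\[
\theta^2\Tr W+\pi^2\gamma^{-1}\Tr(Y^*W^{-1}Y)\ge2\pi\theta\|Y\|_1/\sqrt\gamma.
\]
Therefore $J(Y)\le(1-\theta^2)^{-n_en_t}e^{-2\pi\theta\|Y\|_1/\sqrt\gamma}$. For $\gamma\le1$, the sum of the $J(Y)$ is at most
\[
(1-\theta^2)^{-n_en_t}\,e^{-2\pi\theta\nu/\sqrt\gamma}\sum_{Y\in\Lambda_e^\vee\setminus\Lambda_b^\vee}e^{-2\pi\theta(\|Y\|_1-\nu)},
\]
and the last series converges. Letting $\gamma\to0$ and then $\theta\to1$ gives the upper estimate.

For the lower estimate, let $\delta>0$ and $\phi(W)=\Tr W+\pi^2\Tr(Y_0^*W^{-1}Y_0)$. At the matrix $\pi(Y_0Y_0^*)^{1/2}+\delta I$, the value of $\phi$ is at most $2\pi\nu+n_t\delta$. Hence $\phi\le2\pi\nu+2n_t\delta$ on a compact neighborhood $\mathcal{K}$ of this matrix in the positive definite cone. Restricting the Wishart integral to $\gamma^{-1/2}\mathcal{K}$ gives
\[
J(Y_0)\ge C_\delta\,\gamma^{-n_en_t/2}e^{-(2\pi\nu+2n_t\delta)/\sqrt\gamma}
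\]
with $C_\delta>0$ independent of $\gamma$. Let $\gamma\to0$ and then $\delta\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:few}]
We have $\eta=e^{-\Omega(P)}$ and $\kappa<1$, so by (\ref{eq:reduction}) it suffices to estimate $\EE\,p(A)-1/M$. Let $D=P^{-1}I+\gamma H^*H$. Then $A^{-1}[Y]=\Tr(Y^*D^{-1}Y)$, and $n_t-n_e$ eigenvalues of $D$ equal $1/P$. Let $\ell$ be the minimum of $A^{-1}[Y]$ over $\Lambda_e^\vee\setminus\{0\}$. Note that $\kappa n_e-(n_t-n_e)=-\kappa n_t$.

(i) Outside an event of probability $O(e^{-P^\kappa/2})$ we have $\|H\|^2\le P^\kappa$, and then $\det D=O(P^{-\kappa n_t})$. The arithmetic--geometric mean inequality gives
\[
A^{-1}[Y]\ge n_t\big(\det(YY^*)/\det D\big)^{1/n_t},
\]
so $\ell=\Omega(P^\kappa)$. By sphere packing, at most $(2\sqrt j+1)^n$ dual vectors satisfy $A^{-1}[Y]\le j\ell$. Hence
\[
Mp(A)-1\le\epsilon_e(A)\le\sum_{j\ge1}(2\sqrt{j+1}+1)^ne^{-\pi^2j\ell}=e^{-\Omega(P^\kappa)}.
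\]
On the exceptional event we use $p(A)\le1$.

(ii) With probability at least $e^{-O(P^\kappa)}$, the matrix $H$ is within distance $1$ of $2P^{\kappa/2}[\,I_{n_e}\ \ 0\,]$. Its $n_e$ singular values are then at least $P^{\kappa/2}$, so $\det D=\Omega(P^{-\kappa n_t})$. Minkowski's theorem gives $\ell=O((\det D)^{-1/n_t})=O(P^\kappa)$. A vector attaining $\ell$ is not in $q\Lambda_e^\vee=\Lambda_b^\vee$, so (\ref{eq:character}) gives $Mp(A)-1\ge e^{-O(P^\kappa)}$ on this event. Since $Mp(A)\ge1$ always, the claim follows.
\end{IEEEproof}

\end{document}
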